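\documentclass[prd,11pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfz}{\mathsf{z}}
\def\f{\frac}

\begin{document}

\title{\Large\bf Closed-form sub-leading corrections to area correlations in the Barrett-Crane model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The next-to-leading order of the area correlations on a Barrett-Crane 4-simplex has been known from numerical fits, which suggested a quadratic dependence on the exponent of the triangle weight. We compute it in closed form, for every exponent and every permutation-invariant Gaussian boundary state, factorized or not. We prove the quadratic law and extend it to all orders of the large spin expansion. We then show that tetrahedron weights change the order of the first correction from $j_0^{-2}$ to $j_0^{-3/2}$, and that the Bessel boundary state has exactly two widths at which the correlations do not decay.
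\end{abstract}

\maketitle

\section{Introduction}

Correlations of areas on the boundary of a 4-simplex are the simplest test of the semiclassical regime of a spinfoam model \cite{Rovelli,BMRS}. In the Barrett-Crane model \cite{BC} they fall off as $1/j_0$, where $j_0$ is the background spin. The $10j$-symbol is dominated by degenerate configurations \cite{BCE,BS,FL}, but the boundary state selects its Regge term \cite{BW}. This mechanism was established in \cite{LS,BM} and confirmed numerically in \cite{letter}. Bianchi and Modesto \cite{BM} also expanded the action to cubic order, and obtained the leading one- and three-point functions.

Quantum corrections begin at the next-to-leading order (NLO). In the three-dimensional toy model they were computed analytically in \cite{3d,3d2}. In four dimensions, Christensen, Khavkine, Livine and Speziale \cite{CKLS} found numerically a term in $1/j_0^2$, and fitted one of its components at five values of the parameters. They conjectured a quadratic dependence on the exponent $k$ of the triangle weight. They also asked for an analytic calculation, and whether the corrections to the Regge term of the $10j$-symbol enter at this order. Their method required a factorized boundary state, and they did not include tetrahedron weights.

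Since then, Kami\'nski and Steinhaus \cite{KS} have found the prefactor of the Regge term, which we use below. For the EPRL model, corrections to the vertex amplitude have been evaluated numerically on particular geometries \cite{HHLQ,Martinon}, and the propagator has been computed by Monte Carlo methods \cite{thimble}. To our knowledge, no closed formula for the NLO of the two-point function has been given in either model.

In the present paper we obtain this formula for the Barrett-Crane model. In Section \ref{se:BC} we define the kernel. In Section \ref{se:corr} we show that the degenerate configurations drop out to all orders, and we state the main result, Eqs.~\eqref{f12}--\eqref{O5}. Section \ref{se:pert} contains its derivation. There we also show that the coefficient of $j_0^{-n}$ has degree exactly $n$ in $k$ for all $n\geq2$, and we compute the first correction to the Regge phase of the equilateral $10j$-symbol. In Section \ref{se:tet} we include tetrahedron weights and find an explicit term in $j_0^{-3/2}$. Section \ref{se:bessel} treats the Bessel state. Two appendices contain the geometric calculations. All decimal values that are not quoted from \cite{CKLS} are evaluations of closed formulas.

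\section{Barrett-Crane dynamics}\label{se:BC}

We label the five tetrahedra of a Riemannian 4-simplex by $I,J$, and its ten triangles by $a,b,l$ or by pairs $IJ$. We write
\be
d_l=2j_l+1,\qquad D=2j_0+1,\qquad d=D(\one+x),
\ee
where $\one=(1,\dots,1)$, and we denote the mean of the $x_l$ by $\bar x$. The area correlations are \cite{CKLS}
\be\label{W}
W_{ab}=\langle h_ah_b\rangle=\f1{\cal N}\sum_{j_l}h_a\,h_b\,\Psi[j_l]\,K[j_l],\qquad h_a=\f{d_a^2-D^2}{D^2}=2x_a+x_a^2,
\ee
with ${\cal N}=\sum\Psi K$. All parameters are held fixed as $j_0\to\infty$. We call a quantity \emph{negligible} if it is $O(D^{-M})$ for every $M$.

Under permutations of the tetrahedra, $\mathbb R^{10}$ splits into irreducible subspaces $E_r$ of dimension $r=1,4,5$. Here $E_1$ is spanned by $\one$, and $E_4$ consists of the vectors $u_I+u_J$ with $\sum u_I=0$. For equal, adjacent and opposite triangles, the entries of the projectors are
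\be\label{proj}
P_1=\tfrac1{10}(1,1,1),\qquad P_4=\tfrac1{15}(6,1,-4),\qquad P_5=\tfrac16(3,-1,1).
\ee
The three cases occur once, six times and three times in each row.

\subsection{A class of models}

We take
\be\label{K}
K[j_l]=\prod_l d_l^{\,k}\ \prod_I\Delta_I^{\,p}\ \{10j\},\qquad k,p\in\mathbb R,
\ee
where $\Delta_I$ is the dimension of the $\SU(2)$ intertwiner space of the tetrahedron $I$. If some $\Delta_I$ vanishes, so does the $10j$-symbol, and we set $K=0$. The models of \cite{CKLS} have $p=0$, whereas those compared in \cite{BCHT} contain non-zero powers of $\Delta_I$.

The kernel is supported on the lattice $\Lambda\subset\mathbb Z^{10}$ on which all the sums $\sum_Jd_{IJ}$ are even. For four admissible spins, $\Delta=\min(j_1+j_2,j_3+j_4)-\max(|j_1-j_2|,|j_3-j_4|)+1$. Hence for $d\in\Lambda$ and small $x$,
\be\label{Delta}
\Delta_I=\f14\sum_Jd_{IJ}-\f14\sum_{e\in{\cal E}_I}|e\cdot d|.
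\ee
The set ${\cal E}_I$ consists of the three vectors with entries $(1,1,-1,-1)$, $(1,-1,1,-1)$, $(1,-1,-1,1)$ on the faces of $I$, and zero elsewhere. Thus $\Delta_I$ is not differentiable at the equilateral configuration. It is however smooth in one direction, since $\Delta_I(d+n\one)=\Delta_I(d)+n$.

\subsection{The $10j$-symbol near the regular 4-simplex}

We have
\be\label{10j}
\{10j\}=(-1)^{\sum_l2j_l}\,{\cal T}(d),\qquad {\cal T}(d)=\int_{\SU(2)^5}\prod_Idg_I\prod_{I<J}\chi_{j_{IJ}}(g_I^{-1}g_J).
\ee
Regard the $g_I$ as unit vectors $N_I\in\mathbb R^4$, with Gram matrix $G_{IJ}=\cos\phi_{IJ}$. The outward normals of the regular 4-simplex have $\phi_l=\Theta=\arccos(-1/4)$. We call \emph{regular} this Gram matrix and its images under the flips $N_I\to-N_I$, sixteen in all. Note that $e^{i\Theta}$ is not a root of unity, because $2\cos\Theta$ is not an algebraic integer.

Let $\varrho(\phi)$ be a smooth cutoff with small support, equal to one near $\Theta\one$. For $d\in\Lambda$ the integrand of \eqref{10j} is invariant under the flips, so that
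\be
{\cal T}=16\,{\cal T}_0+{\cal T}_{\rm rest}.
\ee
Here ${\cal T}_0$ carries the cutoff $\varrho$, and ${\cal T}_{\rm rest}$ carries a cutoff which vanishes near all regular configurations. In terms of the angles, the Haar measure is proportional to $\delta(\det G)\prod_l\sin\phi_l\,d\phi_l$ \cite{FL}. Since $\chi_j=\sin(d\phi)/\sin\phi$, the term ${\cal T}_0$ is a real constant times $\sum_{\epsilon_l=\pm}(\prod_l\epsilon_l)\,{\cal J}(\epsilon d)$, where
\be\label{J}
{\cal J}(d)=\int d^{10}\phi\ \varrho(\phi)\,\delta(\det G)\,e^{i\,d\cdot\phi}.
\ee

Let $S(d)=\sum_ld_l\phi_l(d)$ be the Regge action of the nearly regular 4-simplex with areas $d_l$. We define
\be\label{R}
S(\one+x)=\Theta\sum_l(1+x_l)+\tau R(x),\qquad \tau=\sqrt{15}.
\ee
Then $R$ and its gradient vanish at $x=0$. Its Hessian, known from \cite{BMRS} and recovered in Appendix \ref{app:der}, is
\be\label{H}
H=\sum_r\kappa_rP_r,\qquad(\kappa_1,\kappa_4,\kappa_5)=(0,\tfrac18,-1).
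\ee
By the Schl\"afli identity, the normal to the hypersurface $\det G=0$ is the vector of areas. For $d$ in a narrow cone around $\one$, only the terms $\epsilon=\pm\one$ therefore have a stationary point. For ${\cal J}(D\one)$, the Hessian of the phase is $-D(\tau H)^{-1}$ on $\one^\perp$, which has signature $+1$. The stationary phase theorem with parameters \cite[Sec.~7.7]{Hormander} gives, uniformly in the cone,
\be\label{Jasym}
{\cal J}(d)=e^{iS(d)+i\pi/4}{\cal A}(d),\qquad{\cal A}\sim\mu\,(1+b_1+b_2+\dots).
\ee
The functions $\mu>0$ and $b_n$ are smooth and homogeneous, of degrees $-9/2$ and $-n$. According to \cite{KS},
\be\label{mu}
\mu\ \propto\ \left|\det\f{\partial\,(\text{areas}^2)}{\partial\,(\text{lengths}^2)}\right|^{-1/2}\ \f{\prod_IV_I}{V^{7/2}},
\ee
where $V$ is the volume of the 4-simplex and $V_I$ are the volumes of its tetrahedra.

\section{Analytic study of area correlations}\label{se:corr}

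\subsection{On the boundary state}

We use the Gaussian state of \cite{Rovelli}, with the interior angle $\theta=\pi-\Theta$ as in \cite{CKLS}:
\be\label{psi}
\Psi[j_l]=\exp\Big(-\f1{2j_0}\sum_{ab}\alpha_{ab}(j_a-j_0)(j_b-j_0)+i\theta\sum_ld_l\Big),\qquad\alpha=\sum_r\alpha_rP_r .
\ee
The three widths $\alpha_r$ are arbitrary complex numbers with positive real part. The factorized state of \cite{CKLS} has $\alpha_1=\alpha_4=\alpha_5>0$. Including the sign in \eqref{10j},
\be
(-1)^{\sum_l2j_l}\,\Psi=\exp\Big(-\f D2\,x\cdot\beta x-i\Theta\sum_ld_l\Big),\qquad\beta=\f{D}{4j_0}\,\alpha .
\ee

\subsection{On the degenerate configurations}\label{se:deg}

The suppression of the degenerate terms in \cite{LS,BM} relies on the summand being smooth in all ten spins. This fails for $p\neq0$, so we give an argument which uses the direction $\one$ alone.

The kernel is polynomially bounded. Up to a negligible error, we can therefore insert a smooth cutoff $\vartheta(D^{2/5}x)$ which restricts the sums to the window $|d-D\one|\leq D^{3/5}$. We split the points of $\Lambda$ in this window into lines $d=d^0+n\one$, $n\geq0$. There are polynomially many lines. On each of them, let $w(n)$ be the product of the cutoff, the Gaussian, the weights in \eqref{K} and any fixed polynomial in $d$ and $x$. By \eqref{Delta}, $w$ is smooth in $n$, and its $m$-th derivative is $O(D^{M_0-2m/5})$ with $M_0$ independent of $m$. With $\nabla w(n)=w(n)-w(n-1)$, summation by parts gives
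\be\label{parts}
\sum_nw(n)\,q^n=(1-q)^{-m}\sum_n\nabla^mw(n)\,q^n .
\ee
This is negligible, uniformly for $|q|\leq1$ with $q$ bounded away from $1$.

To apply it to ${\cal T}_{\rm rest}$, we write each character with coherent states,
\be\label{coh}
\chi_{j_l}(g_I^{-1}g_J)=d_l\int_{S^2}d\hat n_l\ \zeta_l^{\,d_l-1},\qquad\zeta_l=\langle\hat n_l|g_I^{-1}g_J|\hat n_l\rangle,\qquad|\zeta_l|\leq1,
\ee
where the matrix element is taken in the spin $1/2$ representation. Let $\zeta=\prod_l\zeta_l$. We prove in Appendix \ref{app:crit} that \emph{at a critical point of $\zeta$ with $|\zeta|=1$, either $\zeta=1$ or the configuration is regular}. Since $e^{10i\Theta}\neq1$, a finite partition of unity splits ${\cal T}_{\rm rest}$ into pieces of two kinds.
\begin{itemize}
\item On the first kind, $\zeta$ stays away from $e^{10i\Theta}$. These pieces are negligible by \eqref{parts} with $q=\zeta e^{-10i\Theta}$.
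\item On the second kind, $\zeta$ and $d\zeta$ do not vanish. There $\prod_l\zeta_l^{d_l-1}=e^{D\Phi}$, where $\re\Phi\leq0$ and $\Phi\to\log\zeta$ in $C^\infty$, uniformly in the window. These pieces are negligible by integration by parts \cite[Thm.~7.7.1]{Hormander}.
\end{itemize}

The term $\overline{\cal J}$ in ${\cal T}_0$ is negligible as well. Indeed, we can truncate \eqref{Jasym} at any order and absorb $e^{-i\tau DR}\overline{\cal A}$ into $w$, because $\nabla R=O(D^{-2/5})$ in the window. Then \eqref{parts} applies with $q=e^{-20i\Theta}$. For any polynomial ${\cal O}(x)$ we are left, up to negligible terms, with
\be\label{red}
\sum_{j_l}{\cal O}\,\Psi K={\rm const}\cdot e^{i\pi/4}\sum_{d\in\Lambda}\vartheta\,{\cal O}(x)\prod_ld_l^{\,k}\prod_I\Delta_I^{\,p}\ {\cal A}(d)\ e^{-\f D2x\cdot\beta x+i\tau DR(x)},
\ee
where the constant is real and non-zero.

\subsection{Analytic results}

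Let $p=0$. Define
\be\label{c}
c_1=\f2{\alpha_1},\qquad c_4=\f2{\alpha_4-i\tau/4},\qquad c_5=\f2{\alpha_5+2i\tau},\qquad\gamma_r=i\tau c_r,
\ee
and use the abbreviations
\be
(X,Y,Z)=(\gamma_1,\gamma_4,\gamma_5),\qquad\sigma=\tfrac14Y-\tfrac52Z,\qquad\rho=10k-\tfrac92-\sigma .
\ee
Our main result is that the correlations have a complete asymptotic expansion in integer powers,
\be\label{exp}
W_{ab}\sim\sum_{n\geq1}\f{f^{(n)}_{ab}}{j_0^n},\qquad f^{(n)}=\sum_rf^{(n)}_rP_r,
\ee
whose first two coefficients are
\be\label{f12}
f^{(1)}_r=2c_r,\qquad f^{(2)}_r=-c_r\,(2+\kappa_r\gamma_r)-\f{\Omega_r}{60},
\ee
with
\begin{align}
\Omega_1={}&\tfrac1{10}\big(2X\rho+X+4Y+5Z\big)^2+\big(4k-\tfrac85\big)X^2+\tfrac45Y^2\big(1-\tfrac18X\big)^2+Z^2(1+X)^2,\label{O1}\\[4pt]
\Omega_4={}&\tfrac25XY\Big[\big(1-\tfrac18Y\big)^2+\rho\big(2-\tfrac18Y\big)\Big]+\tfrac2{45}Y^2\big(1+\tfrac{33}{32}Y\big)^2+\tfrac{10}9YZ\big(1+\tfrac34Y\big)^2\nonumber\\
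&+\tfrac49Z^2(1+3Y)^2+\tfrac1{40}Y^2\big(309-160k+2X-11Y-420Z\big),\label{O4}\\[4pt]
\Omega_5={}&\tfrac25XZ\Big[(1+Z)^2+\rho\,(2+Z)\Big]+\tfrac49Y^2\big(1+\tfrac34Z\big)^2+\tfrac{32}{45}YZ(1+3Z)^2\nonumber\\
&+\tfrac49Z^2(1-15Z)^2+\tfrac25Z^2\big(183-10k-X-21Y-317Z\big).\label{O5}
\end{align}
The coefficient $f^{(1)}$ is the known leading order \cite{Rovelli,letter}. The components follow from \eqref{proj}. For instance, $f_{\rm opp}=\f1{10}f_1-\f4{15}f_4+\f16f_5$.

These formulas prove the conjecture of \cite{CKLS}. Every component of the NLO is exactly quadratic in $k$, and
\be
f^{(2)}_{ab}=\f{4k^2}{\alpha_1^2}+(\text{terms of degree}\leq1\text{ in }k).
\ee
The $k^2$ comes from the first term of $\Omega_1$, which is the disconnected product $\langle h_a\rangle\langle h_b\rangle$. The NLO of the connected correlation is therefore only linear in $k$.

For the factorized state, $Y(1-X/8)=Z(1+X)=X$, and \eqref{O1} reduces to the sum rule
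\be
\sum_bf^{(2)}_{ab}=\f{(20k+1)(20k+3)}{10\,\alpha^2}-\f4\alpha .
\ee
For the main example of \cite{CKLS}, $\alpha=5$, we find $f^{(1)}_{\rm opp}\simeq-0.0864-0.1006\,i$ and
\be
f^{(2)}_{\rm opp}\simeq(0.0916+0.1270\,i)+(0.0149-0.0153\,i)\,k+0.16\,k^2 .
\ee

Since the coefficients are complex, the modulus of the correction differs from the correction to the modulus. The latter is given by
\be
|W_{\rm opp}|=\f{|f^{(1)}_{\rm opp}|}{j_0}-\f{f_{\rm mod}}{j_0^2}+O(j_0^{-3}),\qquad f_{\rm mod}=-\f{\re\big(f^{(2)}_{\rm opp}\overline{f^{(1)}_{\rm opp}}\big)}{|f^{(1)}_{\rm opp}|}.
\ee
Table \ref{tab} lists both.

\begin{table}[htb]
\centering
\begin{tabular}{|l||c|c|c|c|c|}
\hline
$(\alpha,k)$&$(5,-1)$&$(5,0)$&$(5,1)$&$(5,2)$&$(0.5,0)$\\ \hline\hline
$|f^{(1)}_{\rm opp}|$&0.133&0.133&0.133&0.133&1.020\\ \hline
leading order fit of \cite{CKLS}&0.127&0.130&0.126&0.120&0.982\\ \hline\hline
$|f^{(2)}_{\rm opp}|$&0.276&0.157&0.289&0.768&1.480\\ \hline
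$f_{\rm mod}$&0.262&0.156&0.258&0.569&0.980\\ \hline
NLO fit of \cite{CKLS}&0.249&0.149&0.241&0.499&0.960\\ \hline
\end{tabular}
\caption{Values of the closed formulas for opposite triangles, and the published fits.}\label{tab}
\end{table}

The NLO fits are labelled $|f^{(2)}_{\rm opp}|$ in \cite{CKLS}, and they lie up to 35\% below that quantity. They are much closer to $f_{\rm mod}$, as one would expect if the modulus $|W_{\rm opp}|$ plotted in \cite{letter} was fitted. The shortfall is then 2--12\%, comparable to the 2--10\% of the leading order fits. We have not refitted the data. For $\alpha=5$ we have $f_{\rm mod}\simeq0.156-0.002\,k+0.104\,k^2$, which accounts for the minimum near $k=0$ observed in \cite{CKLS}.

\section{Perturbative expansion}\label{se:pert}

We now derive these results from \eqref{red}, with $p=0$. Set
\be
x=\f y{\sqrt D},\qquad C=(\beta-i\tau H)^{-1}.
\ee
In the window, $|y|\leq D^{1/10}$, and so $D^{-1/2}|y|^3\leq1$. By Taylor's theorem, the weight in \eqref{red} is a constant times a power of $D$ times
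\be\label{taylor}
e^{-\f12y\cdot C^{-1}y}\Big[1+\sum_{0<m<M}D^{-m/2}Q_m(y)+O\big(D^{-M/2}(1+|y|)^{3M}\big)\Big],
\ee
where $Q_m$ is a polynomial with the parity of $m$. The real part of $C^{-1}$ is positive definite, uniformly in $D$. Hence the remainder keeps its order after summation, and the cutoff can be removed from the other terms. Each of these is a Schwartz function of $y$, summed over a lattice of spacing proportional to $D^{-1/2}$. By Poisson summation, the sum can be replaced by an integral with negligible error.

Odd terms integrate to zero, and the leading term of $\cal N$ does not vanish. This proves \eqref{exp}. It also shows that the coefficients are given by Wick's theorem.

To organize the contractions, put $\varepsilon=1/(i\tau D)$ and $\Gamma=i\tau C$. The propagator of $x$ is $\varepsilon\Gamma$. The vertices come from the terms of degree at least three in $R/\varepsilon$, from
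\be\label{ell}
\ell(x)=\log\f{\mu(\one+x)}{\mu(\one)}+k\sum_l\log(1+x_l)=\big(10k-\tfrac92\big)\bar x+\f12\sum_r(m_r-k)|P_rx|^2+O(x^3),
\ee
and from $\log(1+b_1(\one+x)/D+\dots)$. The constant part of the last expression cancels in the ratio \eqref{W}, and the rest first contributes at order $D^{-3}$. Thus the corrections $b_n$ to the Regge term do not enter the NLO. The same was found in three dimensions \cite{3d}.

Denote the derivatives of $R$ and $\ell$ at the origin by subscripts. By symmetry, $\langle x_a\rangle=\varepsilon T+O(\varepsilon^2)$, where $T=\sum_b\Gamma_{ab}(\ell_b+\f12\sum_{cd}R_{bcd}\Gamma_{cd})$ is independent of $a$. The homogeneity of $S$ gives $\sum_cR_{abc}=-H_{ab}$. Therefore $T=X\rho/10$ at leading order. Inserting $h_a=2x_a+x_a^2$, we find $W=4\varepsilon\Gamma+\varepsilon^2\Omega+O(\varepsilon^3)$, where
\begin{align}
\Omega_{ab}={}&(2T+\Gamma_{aa})(2T+\Gamma_{bb})+8T\,\Gamma_{ab}+2(\Gamma_{ab})^2+4(\Gamma\Sigma\Gamma)_{ab}\nonumber\\
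&+2\sum_{cde}R_{cde}\,\Gamma_{ac}\Gamma_{bd}\,(\Gamma_{ae}+\Gamma_{be}),\label{wick}\\
\Sigma_{ab}={}&\ell_{ab}-TH_{ab}+\f12\sum_{cd}R_{abcd}\Gamma_{cd}+\f12\sum_{cdef}R_{acd}\Gamma_{ce}\Gamma_{df}R_{efb}.
\end{align}

Few invariants of these tensors are needed. We show in Appendix \ref{app:der} that on $E_r\times E_s\times E_t$, the third derivative of $R$ is a multiple $\lambda_{rst}$ of the form $\sum_lx_lx'_lx''_l$. We also introduce
\be
N_{rst}=\sum_{ab}(P_r)_{ab}(P_s)_{ab}(P_t)_{ab},\qquad U_{rs}=\sum_{abcd}R_{abcd}(P_r)_{ab}(P_s)_{cd}.
\ee
All three are symmetric in their indices. The non-zero $N_{rst}$ follow from \eqref{proj}, and the other numbers are computed in Appendix \ref{app:der}:
\be\label{data1}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
rst&111&144&155&444&445&455&555\\ \hline
N_{rst}&\f1{10}&\f25&\f12&\f4{45}&\f{10}9&\f89&\f{10}9\\
\lambda_{rst}&0&-\f18&1&\f{33}{32}&\f34&3&-15
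\end{array}
\ee
\be\label{data2}
\begin{gathered}
U_{11}=0,\quad U_{14}=\tfrac1{10},\quad U_{15}=-1,\quad U_{44}=-\tfrac{11}{20},\quad U_{45}=-21,\quad U_{55}=-317,\\
m_1=\tfrac9{20},\qquad m_4=\tfrac{309}{160},\qquad m_5=\tfrac{183}{10}.
\end{gathered}
\ee

The eigenvalue of \eqref{wick} on $E_r$ is ${\rm tr}(P_r\Omega)/r$. The three terms in which $a$ and $b$ are joined through a pair of propagators combine into a square. As $j_0\to\infty$ we obtain
\begin{align}
\Omega_r={}&\f{\delta_{r1}}{10}\,(20T+X+4Y+5Z)^2+4T\gamma_r(2-\kappa_r\gamma_r)+\f2r\sum_{st}N_{rst}\gamma_s\gamma_t\,(1+\lambda_{rst}\gamma_r)^2\nonumber\\
&+4\gamma_r^2\Big(m_r-k+\f1{2r}\sum_sU_{rs}\gamma_s\Big).
\end{align}
Substituting \eqref{data1} and \eqref{data2} gives \eqref{O1}--\eqref{O5}. Finally, the exact eigenvalues of $C$ are
\be\label{Cexact}
c_r\Big(1+\f{1+\kappa_r\gamma_r}{2j_0}\Big)^{-1}.
\ee
Expanding $W=4C/D-\Omega/(15D^2)+O(D^{-3})$ with $D=2j_0+1$ yields \eqref{f12}.

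The same rules give the dependence on $k$ at every order. Each propagator carries a factor $1/D$, and each vertex is $D$ times a monomial in $k/D$ and $1/D$. A connected graph with $\nu$ insertions is thus $D^{1-\nu}$ times such a monomial. It follows that the connected part of $f^{(n)}$ is a polynomial of degree at most $n-1$ in $k$.

In $\langle h_a\rangle$, the pure powers of $k/D$ come from tree graphs. These sum to the value of $h_a$ on the solution of $\beta x-i\tau\nabla R=(k/D)(1+x)^{-1}$. Since $\nabla R$ vanishes along $\one$, the solution is $x=\xi\one$, with $\xi(1+\xi)=u\equiv k/(\alpha_1j_0)$ at this accuracy. The terms of highest degree in $W_{ab}$ therefore sum to
\be
(2\xi+\xi^2)^2=u+u^2+(2u-1)\,\xi=4u^2+\sum_{n\geq3}({\rm Cat}_{n-1}+2\,{\rm Cat}_{n-2})(-u)^n,
\ee
where ${\rm Cat}_n$ are the Catalan numbers. Hence \emph{$f^{(n)}_{ab}$ is a polynomial in $k$ of degree exactly $n$, for every $n\geq2$}.

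We will also need the normalization. Up to a real factor,
\be\label{N}
{\cal N}=e^{i\pi/4}\sqrt{\det C}\ \Big(1+\f{b_1(\one)}D+\varepsilon{\cal F}+O(D^{-2})\Big),
\ee
with the principal square root for each eigenvalue. The vacuum graphs give
\be\label{F}
{\cal F}=\f12\sum_rr\,(m_r-k)\gamma_r+\f18\sum_{rs}U_{rs}\gamma_r\gamma_s+\f1{12}\sum_{rst}N_{rst}\lambda_{rst}^2\gamma_r\gamma_s\gamma_t+\f{X\rho^2}{20}.
\ee

The same polynomial determines $b_1(\one)$. To see this, integrate ${\cal J}(D\one+Dx)$ over $x\in\one^\perp$, against a fixed cutoff of small support equal to one near $x=0$. In \eqref{J}, parametrize the hypersurface by the component $z$ of $\phi$ in $\one^\perp$, so that $\sum_l\phi_l=10\Theta+O(z^2)$. The $x$-integral gives the Fourier transform of the cutoff at $Dz$, all of whose moments of positive degree vanish. The result is thus a constant times $D^{-9}e^{10i\Theta D}$, with negligible corrections.

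On the other hand, we can use \eqref{Jasym} and apply stationary phase in $x$. This gives the bracket in \eqref{N} with $k=0$ and $\Gamma=-H^{-1}$ on $\one^\perp$, that is $(X,Y,Z)=(0,-8,1)$. At this point ${\cal F}=\f{297}{20}-\f{81}{40}+\f{54}5=\f{189}8$. The term in $1/D$ must vanish, so $b_1(\one)=189\,i/(8\tau)$. The Regge term of the equilateral $10j$-symbol, whose leading order is in \cite{BS}, is therefore a constant times
\be\label{phase}
D^{-9/2}\left[\cos\Big(10\,\Theta D+\f\pi4+\f{189}{8\sqrt{15}\,D}\Big)+O(D^{-2})\right].
\ee

\section{Tetrahedron weights and half-integer powers}\label{se:tet}

We now allow $p\neq0$. The reduction \eqref{red} still holds, and \eqref{Delta} gives
\be
\prod_I\Big(\f{\Delta_I}D\Big)^p=1+\f p{\sqrt D}\Big(5\bar y-\f14\sum_e|e\cdot y|\Big)+O\Big(\f{|y|^2}D\Big),
\ee
where $e$ runs over the fifteen vectors in $\bigcup_I{\cal E}_I$. We multiply this by \eqref{taylor} with $M=2$. The terms of order $D^{-1/2}$ are Lipschitz functions of $y$ whose gradients have Gaussian decay. Replacing their Riemann sums by integrals thus costs a further factor $D^{-1/2}$. All these terms are odd, except those containing $|e\cdot y|$.

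For the Gaussian average $\mathbb E$ with covariance $C$, two integrations by parts give
\be
\mathbb E\big(y_ay_b\,|e\cdot y|\big)-C_{ab}\,\mathbb E|e\cdot y|=\sqrt{\f2{\pi\,e\cdot Ce}}\ (Ce)_a(Ce)_b .
\ee
This holds for real $C$, and extends analytically to $\re C^{-1}>0$ with the principal square root. From \eqref{proj} we have $P_1e=0$, $|P_4e|^2=4/3$ and $|P_5e|^2=8/3$. Hence $e\cdot Ce\to\f43(c_4+2c_5)$, and Schur's lemma gives $\sum_ee\,e^{T}=5P_4+8P_5$. We conclude that
\be\label{half}
W=\f{f^{(1)}}{j_0}-\f p4\sqrt{\f3{\pi(c_4+2c_5)}}\ \f{5c_4^2P_4+8c_5^2P_5}{j_0^{3/2}}+O(j_0^{-2}).
\ee

The leading order is independent of $p$, as expected in \cite{LS,CKLS}. The first correction is independent of $k$, and it is a non-zero matrix for every $p\neq0$ and every state \eqref{psi}. So \emph{the expansion is in integer powers of $1/j_0$ if and only if $p=0$}.

In \cite{CKLS}, a term in $j_0^{-3/2}$ was associated with the classical correction to Newton's law, and its absence was tentatively ascribed to the absence of matter. Equation \eqref{half} shows that this power occurs in the pure gravity model. Its origin is the kink of the intertwiner dimension at equal areas, so it should not be read as a post-Newtonian effect.

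\section{The Bessel-based boundary state}\label{se:bessel}

We return to $p=0$ and consider the factorized state of \cite{3d,LS}. Up to normalization, its factors are
\be
\psi_{\rm B}(j)=\big[I_{|j-j_0|}(z)-I_{j+j_0+1}(z)\big]\cos(d\,\theta),\qquad z=j_0/\alpha,\quad\alpha>0,\quad j-j_0\in\mathbb Z .
\ee
We use the representation $e^{-z}I_n(z)=\f1{2\pi}\int_{-\pi}^\pi e^{z(\cos t-1)+int}dt$. Integration by parts shows that it decays faster than any power of $n/\sqrt z$. We can therefore drop the second Bessel function and restrict the sums to the window. Expanding around $t=0$ gives, with errors uniform in $n$,
\be\label{edge}
\sqrt{2\pi z}\,e^{-z}I_n(z)\sim e^{-n^2/2z}\Big[1+\f1{24z}\Big(\f{n^4}{z^2}-\f{6n^2}z+3\Big)+\dots\Big].
\ee
To any order, the profile is thus a Gaussian times an even polynomial.

We now apply \eqref{parts} to each spin separately, using \eqref{coh} and $q=(\zeta_le^{\pm i\Theta})^2$. Since $\re\zeta_l=\cos\phi_l$, the sum is negligible unless every $\cos\phi_l$ is close to $\pm1/4$. Consider a singular Gram matrix with off-diagonal entries $\pm1/4$. Looking at the largest component of a null vector shows that all its components have the same modulus, and then that the matrix is regular. Hence ${\cal T}_{\rm rest}$ is negligible.

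In ${\cal T}_0$ we expand the ten cosines into exponentials. By \eqref{parts} with $q=e^{\pm4i\Theta}$, only $e^{-i\Theta\sum d_l}{\cal J}$ and its conjugate survive. The correlation is therefore a ratio of real parts, as was noted at leading order in \cite{CKLS}:
\be\label{WB}
W^{\rm B}=\f{\re\big(e^{i\varphi}\,\widetilde W\big)}{\cos\varphi},\qquad\varphi=\arg\widetilde{\cal N}\ \ ({\rm mod}\ \pi).
\ee
Tildes refer to the profile \eqref{edge} with a complex phase, and negligible terms are omitted in the numerator and the denominator.

The bracket in \eqref{edge} adds one vertex to the rules of Section \ref{se:pert}. Set $\delta=\f\alpha{20}(c_1+4c_4+5c_5)-1$. The new vertex adds $5\alpha\delta^2/(2D)$ to the bracket in \eqref{N}, and it changes the NLO to $\tilde f^{(2)}_r=f^{(2)}_r+\f12\alpha^2\delta\,c_r^2$. From \eqref{Cexact} and \eqref{N} we get $\varphi=\varphi_0+\varphi_1/j_0+O(j_0^{-2})$, with
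\be
\varphi_0=\f\pi4+2\arctan\f\tau{4\alpha}-\f52\arctan\f{2\tau}\alpha,\qquad
\varphi_1=\f12\im\Big[\f{{\cal F}-189/8}{i\tau}+\f52\alpha\delta^2-\sigma\Big].
\ee
When $\cos\varphi_0\neq0$, it follows that
\be
W^{\rm B}=\f{\re(e^{i\varphi_0}f^{(1)})}{j_0\cos\varphi_0}+\f1{j_0^2}\left[\f{\re(e^{i\varphi_0}\tilde f^{(2)})}{\cos\varphi_0}-\f{\varphi_1\im f^{(1)}}{\cos^2\varphi_0}\right]+O(j_0^{-3}).
\ee
With this state, the correction \eqref{phase} to the $10j$-symbol does enter the NLO, through $\varphi_1$.

The condition $\cos\varphi_0\neq0$ can fail. As $\alpha$ runs from $0$ to $\infty$, the angle $\varphi_0$ decreases from $0$ to a single minimum at $\alpha^2=45/8$, and then increases to $\pi/4$. It stays above $-\pi$, and $\varphi_0(2)\simeq-1.608<-\pi/2$. Thus $\cos\varphi_0$ vanishes at exactly two widths, $\alpha\simeq1.7$ and $\alpha\simeq3.2$.

At these widths the denominator of \eqref{WB} is $O(1/j_0)$. The numerator is $\im f^{(1)}/j_0+O(j_0^{-2})$, and $\im f^{(1)}_{\rm opp}<0$ by \eqref{c}. Hence $W^{\rm B}_{\rm opp}$, wherever it is defined, stays bounded away from zero as $j_0\to\infty$. The $1/j_0$ decay found in \cite{LS} holds at all other widths.

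\section{Conclusion and Outlook}

We have obtained the NLO of the Barrett-Crane area correlations in closed form, for all components and all permutation-invariant Gaussian states. The quadratic dependence on the triangle weight conjectured in \cite{CKLS} is exact, and its quadratic part is disconnected. Two choices affect even the powers of $j_0$. Tetrahedron weights produce a correction in $j_0^{-3/2}$. A real boundary state makes the correlations sensitive to the phase of the vertex, and at two widths of the Bessel state this destroys their decay.

These results concern a single 4-simplex on the regular background, and they are asymptotic. They do not describe the short scale peak or the intermediate oscillations reported in \cite{CKLS}. A natural next step is the EPRL model, where the same permutation symmetry should reduce the NLO to a finite list of invariants.

\appendix

\section{Critical points at equal spins}\label{app:crit}

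The stationary points of the $10j$ integral were analysed in \cite{BS,FL}. We need the critical \emph{values} at equal spins, including those of the non-generic configurations, and we derive them directly.

If $|\zeta|=1$, then $g_I^{-1}g_J=\exp(i\psi_{IJ}\,\hat n_{IJ}\cdot\vec\sigma)$ and $\zeta_{IJ}=e^{i\psi_{IJ}}$. Each link thus defines a unit speed geodesic of $S^3$. It leaves $N_I$ with a velocity $t_{IJ}$, and reaches $N_J$ after a time $\psi_{IJ}$ with a velocity which we call $-t_{JI}$. This description is symmetric in $I$ and $J$. Differentiating \eqref{coh} gives $d\log\zeta_{IJ}=-i(t_{IJ}\cdot dN_I+t_{JI}\cdot dN_J)$. The point is therefore critical when
\be\label{closure}
\sum_{J\neq I}t_{IJ}=0\qquad\text{for all }I.
\ee
The function $\zeta$ is invariant under the flips, so we may assume that no two $N_I$ are antipodal. Call a node \emph{planar} if its four tangents span at most two dimensions. By \eqref{closure}, a node with two parallel or opposite tangents is planar. At a non-planar node, any three tangents are independent.

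Four coplanar unit vectors with zero sum form two opposite pairs. If all nodes are planar, we can use these pairs to join the links into closed geodesics. The total time $\sum\psi_{IJ}$ is then a multiple of $2\pi$, and $\zeta=1$.

Otherwise, let $I$ be a non-planar node, and let $m$ be the number of nodes located at $N_I$. The other $5-m$ nodes are at distinct points, since the tangents from $I$ towards them are pairwise independent.
\begin{itemize}
\item If $m=5$, all $\zeta_l$ equal $1$.
\item If $m=4$, the tangents at the remaining node are $t,t,-t,-t$. The corresponding times are $\psi,\psi,-\psi,-\psi$ modulo $2\pi$, so $\zeta=1$.
\item If $m=3$, each remaining node has three collinear tangents, and hence four. All points then lie on one great circle. Two tangents at $I$ are collinear, a contradiction.
\item If $m=2$, each remaining node is planar, so all points lie on a great 2-sphere. Three tangents at $I$ are coplanar, again a contradiction.
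\end{itemize}

There remains $m=1$, where the five points are distinct and span $\mathbb R^4$. Now \eqref{closure} reads $\sum_J\omega_{IJ}N_J=0$, where $\omega$ is symmetric with off-diagonal entries $1/\sin\psi_{IJ}$. The $N_J$ obey only one linear relation, so $\omega_{IJ}=\pm w_Iw_J$ with all $w_I\neq0$. After flips, all $w_I$ are positive. The $N_I$ are then the outward normals of a 4-simplex with $V_I\propto w_I$, whose areas are proportional to $w_Iw_J|\sin\psi_{IJ}|=1$.

Such a 4-simplex is regular \cite{BS,FL}. Indeed, a tetrahedron with faces of equal area has equal opposite edges, so any two disjoint edges of the 4-simplex are equal, and hence all ten are. This proves the statement used in Section \ref{se:deg}.

\section{Derivatives of the action and of the measure}\label{app:der}

\subsection{The action}

To avoid inverting the map from lengths to areas, we use a variant of the first order Regge action of \cite{Barrett},
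\be
{\cal L}(\phi,w)=\sum_{I<J}\big(d_{IJ}\phi_{IJ}+w_Iw_J\cos\phi_{IJ}\big)+\f12\sum_Iw_I^2 .
\ee
A flat 4-simplex satisfies $\sum_IV_IN_I=0$ and $V_IV_J\sin\phi_{IJ}=\f43Vd_{IJ}$. Hence $\cal L$ is stationary at its exterior dihedral angles and $w_I=V_I/\sqrt{4V/3}$, with value $S(d)$.

Put $d=\one+x$, $w_I^2=(4/\tau)e^{2u_I}$ and $v_{IJ}=u_I+u_J$. The angles are eliminated by $\sin\phi_l=\f\tau4(1+\xi_l)$, where $1+\xi_l=(1+x_l)e^{-v_l}$. Since $d\phi/d\xi=-\tau(1-30\xi-15\xi^2)^{-1/2}$, we find that $R(x)$ is the stationary value over $u\in\mathbb R^5$ of
\be
L=\tfrac2{15}\sum_Ie^{2u_I}-\sum_le^{v_l}\Big(\tfrac1{15}+\tfrac12\xi_l^2+\tfrac52\xi_l^3+\tfrac{115}4\xi_l^4+\dots\Big).
\ee
Let $\eta=x-v$, and take products of vectors componentwise. The homogeneous parts of $L$ are
\begin{align}
L_2&=\tfrac4{15}\sum u^2-\sum\big(\tfrac1{30}v^2+\tfrac12\eta^2\big),\nonumber\\
L_3&=\tfrac8{45}\sum u^3-\sum\big(\tfrac1{90}v^3-\tfrac12\eta v^2-\tfrac12\eta^2v+\tfrac52\eta^3\big),\\
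L_4&=\tfrac4{45}\sum u^4-\sum\big(\tfrac{23}{180}v^4+\tfrac13\eta v^3-\tfrac72\eta^2v^2-5\eta^3v+\tfrac{115}4\eta^4\big).\nonumber
\end{align}
When $\sum u=0$ we have $\sum u^2=\f13|v|^2$, $\sum u^3=\sum v^3$ and $\sum u^4=\f19|v|^4-\f13\sum v^4$. The Hessian of $L_2$ with respect to $v$ is $-1$ on $E_1$ and $-8/9$ on $E_4$, so the stationary point is non-degenerate.

Take first $x=8\sfa+\sfz$, with $\sfa\in E_4$ and $\sfz\in E_5$. The stationary point of $L_2$ is $v=9\sfa$, $\eta=\sfz-\sfa$. Evaluating $L_2$ and $L_3$ there gives the quadratic and cubic parts of $R$,
\be
R^{(2)}=4|\sfa|^2-\tfrac12|\sfz|^2,\qquad R^{(3)}=\tfrac16\sum\big(x^3-16\eta^3\big).
\ee
The first formula is \eqref{H}. Since $\eta=-Hx$, the second gives $\lambda_{rst}=1+16\kappa_r\kappa_s\kappa_t$ for $r,s,t\in\{4,5\}$.

At the same point, the gradient of $L_3$ with respect to $v$ is $P_1(8\eta^2-36\sfa^2)+8P_4\eta^2$. The resulting shift of $v$ adds $\f45(2|\sfz|^2-7|\sfa|^2)^2+36|P_4\eta^2|^2$ to $L_4$. The quartic part is therefore
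\begin{align}
R^{(4)}={}&\sum\big(-580\,\sfa^4-560\,\sfa^3\sfz-24\,\sfa^2\sfz^2+160\,\sfa\sfz^3-\tfrac{115}4\sfz^4\big)\nonumber\\
&+104|\sfa|^4-\tfrac{112}5|\sfa|^2|\sfz|^2+\tfrac{16}5|\sfz|^4+36\,\big|P_4(\sfz-\sfa)^2\big|^2 .\label{R4}
\end{align}
Its Gaussian average with covariance $YP_4+ZP_5$ equals $\f18(U_{44}Y^2+2U_{45}YZ+U_{55}Z^2)$. Listing separately the contributions of the sum, of the norms and of the last term, this average is
\be
\Big(-2784+2496+\f{32}5\Big)\f{Y^2}{64^2}+(-48-448+160)\f{YZ}{64}+\Big(-\f{1725}8+112+64\Big)Z^2 .
\ee
This gives the values of $U_{44}$, $U_{45}$ and $U_{55}$ in \eqref{data2}.

For general $x$, homogeneity gives $R(x)=(1+\bar x)R\big(x_\perp/(1+\bar x)\big)$, with $x_\perp=x-\bar x\one$. This adds $-\bar xR^{(2)}$ at third order, and $\bar x^2R^{(2)}-2\bar xR^{(3)}$ at fourth order. Hence $\lambda_{1rr}=-\kappa_r$ and $U_{1r}=r\kappa_r/5$.

As a check, vary a single edge length. Then $x=t$ on the three triangles containing that edge, and $x=0$ elsewhere. The interior dihedral angle at these triangles has cosine $n/(2+2n)$, with $n=\sqrt{1-6t-3t^2}$. Integrating $\tau\,dR/dt=3(\phi-\Theta)$ gives $R=-\f3{20}t^2-\f{69}{200}t^3-\f{4179}{4000}t^4+\dots$. This agrees with the formulas above, and every term of \eqref{R4} contributes.

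\subsection{The measure}

Symmetry and homogeneity imply
\be\label{logmu}
\log\f{\mu(\one+x)}{\mu(\one)}=-\tfrac92\log(1+\bar x)+\tfrac12m_4|P_4x|^2+\tfrac12m_5|P_5x|^2+O(x^3).
\ee
This gives $m_1=9/20$. Each of the other two numbers is fixed by evaluating \eqref{mu} on a one-parameter family. For the Jacobian we use Heron's formula: a triangle with squared sides $s_1,s_2,s_3$ has $\partial(16A^2)/\partial s_1=2(s_2+s_3-s_1)$. All quantities below are normalized to one at $\epsilon=0$.

For $m_4$, give squared length $1+\epsilon$ to the four edges at one vertex, and $1$ to the six edges of the base. The block of the Jacobian matrix relating the six lateral triangles to the base edges is $1+2\epsilon$ times the identity. The other blocks are independent of $\epsilon$, and the base triangles do not depend on the lateral edges. The Jacobian is therefore $(1+2\epsilon)^2$. Moreover $\prod_IV_I=(1+\f32\epsilon)^2$ and $V^2=1+\f85\epsilon$, so that
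\be
\log\mu=-\tfrac95\epsilon+\tfrac{199}{100}\epsilon^2+O(\epsilon^3).
\ee
The six lateral areas are $(1+\f43\epsilon)^{1/2}$. To second order, $\bar x=\f25\epsilon-\f2{15}\epsilon^2$, $|P_4x|^2=\f{16}{15}\epsilon^2$ and $P_5x=0$. Comparing with \eqref{logmu} gives $\f8{15}m_4=\f{199}{100}-\f{24}{25}$, that is $m_4=309/160$.

For $m_5$, give squared length $1+\epsilon$ to the edges of a 5-cycle, and $1-\epsilon$ to the other five. The Gram matrix of the vertices about their centroid has eigenvalues $1\pm\sqrt5\,\epsilon$, each twice. Hence $V=1-5\epsilon^2$. The ratio $V_I^2/V^2$ is proportional to the sum of the inverse eigenvalues, so $V_I^2=1-5\epsilon^2$. In the Fourier mode $\omega$ of the cyclic symmetry, the Jacobian matrix is a $2\times2$ block with determinant proportional to $4(1-\epsilon^2)\cos\omega\cos2\omega-(1-9\epsilon^2)$. The Jacobian is therefore $(1+\f53\epsilon^2)(1-5\epsilon^2)^4$, and
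\be
\log\mu=\tfrac{85}6\epsilon^2+O(\epsilon^4).
\ee
The squared areas are $1\pm\f23\epsilon-\f53\epsilon^2$. To second order, $\bar x=-\f89\epsilon^2$, $|P_5x|^2=\f{10}9\epsilon^2$ and $P_4x=0$. Comparing with \eqref{logmu} gives $\f59m_5=\f{85}6-4$, that is $m_5=183/10$.

\end{document}
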